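\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage{parskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\def\C{{\mathbb C}}
\def\PP{{\mathbb P}^1}
\def\N{{\mathbb N}}
\def\HH{{\mathbb H}}

\begin{document}

\title{Contiguous relations for second order Fuchsian equations and finite braid orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the Fuchsian systems of rank two that depend rationally on a parameter $s$ and possess a contiguous relation, that is, a rational gauge transformation shifting $s$ by one. The genus of the base curve, the number of singular points and the shifts of the exponents are arbitrary. Apart from the systems solvable by quadratures and those with constant projective monodromy, they turn out to be exactly the pull-backs of the systems for Mellin integrals attached to finite braid orbits of irreducible triples of matrices, two of which are pseudo-reflections. We make the list explicit when the matrices have size at most two or generate a finite group. As applications, we prove that an elementary contiguous relation always comes from the hypergeometric equation, whereas no finite collection of equations accounts for all contiguous relations.
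\end{abstract}

\tableofcontents

\section{Introduction}

Let $X$ be a compact Riemann surface with the field of meromorphic functions $K$. We consider a pair of linear systems
\begin{equation}\label{sys}
dY=A(s)\,Y, \qquad Y(s+1)=B(s)\,Y(s),
\end{equation}
where $A$ is a $(2\times2)$-matrix of meromorphic $1$-forms on $X$ depending rationally on $s$, and $B\in{\rm GL}_2(K(s))$. The differential $d$ does not act on $s$. The two systems are compatible if
\begin{equation}\label{comp}
dB(s)=A(s+1)\,B(s)-B(s)\,A(s).
\end{equation}
In this case the second of them is a {\it contiguous relation} for the first, and we call (\ref{sys}) a {\it contiguous system}.

The basic example is due to Gauss. The function $F(s)={}_2F_1(a+s,b;c;z)$ satisfies the hypergeometric equation together with
$$
(a+s)F(s+1)=(a+s)F(s)+z\,\frac{dF(s)}{dz}.
$$
Three operations produce new examples from a given one. These are a gauge transformation $Y\mapsto GY$ with $G\in{\rm GL}_2(K(s))$, a {\it twist} $(A,B)\mapsto(A+a,\,bB)$ by a scalar solution $(a,b)$ of (\ref{comp}), and a pull-back by a non-constant map of Riemann surfaces. Two systems are {\it equivalent} if they are related by a chain of such operations. The problem we address is the following: {\it describe all Fuchsian contiguous systems up to equivalence.} We leave aside two degenerate classes, the systems solvable by quadratures and the systems whose projective monodromy does not depend on $s$. The remaining ones will be called {\it admissible}.

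Pairs of the form (\ref{sys}) were proposed as a basis for the theory of special functions by C.\,Truesdell \cite{Tr}, and by L.\,Infeld and T.\,Hull \cite{IH}. The classification in \cite{IH} involves a second, spectral parameter and a prescribed form of the dependence on $s$, and it leads to hypergeometric functions and their confluences. Rigid equations of any order have contiguous relations, see \cite{Os}. In the presence of accessory parameters one knows particular examples, such as the equations of higher order in \cite{EH}, the Heun equations with a free exponent that are pulled back from the hypergeometric one \cite{VF}, and the equations for Riemann--Wirtinger integrals on modular curves \cite{MW}, \cite{GP}. To our knowledge, no general description was available for order two. Let us also mention the non-hypergeometric second order equations of geometric origin found in \cite{Kr}, \cite{BM}, \cite{FLQ}. Their exponents are fixed numbers.

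Our approach uses the Mellin transform, which turns differential equations into difference equations \cite{LS}. It is known that isomonodromic deformations can be written in a dual form \cite{Ha}, that they have a difference counterpart \cite{Bo}, and that the sixth Painlev\'e equation has Lax pairs of differential-difference type \cite{Ad}, \cite{OR}. What we show is that {\it every} admissible system is a Lax pair of this kind, taken along an algebraic solution. This is Theorem \ref{thm1} of Section 2. The equation in question is the Schlesinger system with four poles and two residues of rank one, which for a generic spectral type was studied by K.\,Fuji, T.\,Suzuki \cite{FS} and T.\,Tsuda \cite{Ts}.

The classification itself is Theorem \ref{thm2} of Section 3. It says that the admissible systems are, up to equivalence, exactly the systems for the integrals $\int u^{s-1}y(u)\,du$ attached to finite braid orbits of irreducible triples $(g_0,g_1,g_2)$ of $(n\times n)$-matrices with ${\rm rk}(g_1-1)={\rm rk}(g_2-1)=1$. In particular, they all come from Belyi curves.

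The hypergeometric equation corresponds to $n=1$. For $n=2$ the orbits are listed by O.\,Lisovyy and Yu.\,Tykhyy \cite{LT}. This is explained in Section 4, where we also treat the elementary contiguous relations (Theorem \ref{thm3}). Section 5 deals with abelian integrals. Theorem \ref{thm4} describes the systems coming from finite groups, and Theorem \ref{thm5} shows that admissible systems cannot all be pulled back from equations with a bounded number of singular points. We do not enumerate the finite orbits for which $n\geqslant3$ and the group is infinite modulo scalars.

\section{A normal form of a contiguous system}

Below, {\it generic} $s$ means any $s\in\C$ outside a countable set, and $w=e^{2\pi{\bf i}s}$. On the space ${\cal M}=K(s)^2$ we have the operators
$$
\nabla v=dv-Av, \qquad (\phi v)(s)=B(s)^{-1}v(s+1),
$$
which commute by (\ref{comp}).

\begin{lemma}\label{lem1}
Every contiguous system has a gauge in which $A$ is polynomial in $s$.
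\end{lemma}

{\it Proof.} Let $\mathfrak p$ be a maximal ideal of $K[s]$. Its integer translates are distinct, so $A(s+k)$ is regular at $\mathfrak p$ for some $k>0$. The matrix $B(s+k-1)\cdots B(s)$ transforms $A(s)$ into $A(s+k)$. Hence $\cal M$ contains a $\nabla$-stable lattice over $K[s]_{\mathfrak p}$. Choose such a lattice at each of the finitely many poles of $A$, and the standard lattice at all other $\mathfrak p$. Their intersection is a $\nabla$-stable free $K[s]$-module of rank two, and any basis of it gives the required gauge. {\hfill $\Box$}

In this gauge the poles of $A$ lie in a finite set $\Sigma\subset X$ independent of $s$. If $\rho_s$ is the monodromy representation of $\pi_1(X\setminus\Sigma)$, then the functions
$$
T_\gamma(s)=({\rm tr}\,\rho_s(\gamma))^2/\det\rho_s(\gamma)
$$
are entire, and they are $1$-periodic by (\ref{comp}). We call the system {\it admissible} if
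\begin{itemize}
\item for generic $s$, its adjoint system (of rank three) has regular singularities;
\item for generic $s$, its projective monodromy group is Zariski dense in ${\rm PGL}_2(\C)$;
\item not all the functions $T_\gamma$ are constant.
\end{itemize}
These conditions are invariant under equivalence. For a Fuchsian system the second one means that it is not solvable by quadratures.

\subsection{Reduction to the Schlesinger system}

\begin{theorem}\label{thm1}
For an admissible system there are a covering $X'\to X$ of degree at most two and a non-constant meromorphic function $t$ on $X'$ with the following properties.
\begin{enumerate}
\item[\rm(a)] After a gauge transformation and a twist on $X'$, one has
\begin{equation}\label{nf}
A=s\,\Theta+A_0,\qquad B=U+C(s-\Lambda)^{-1}D,
\end{equation}
where $U={\rm diag}(u_1,u_2)={\rm diag}(t,1)$, $\Theta=U^{-1}dU$, and the meromorphic matrices $A_0$, $C$, $\Lambda$, $D$ of sizes $2\times2$, $2\times n$, $n\times n$, $n\times2$ do not depend on $s$. If the covering has degree two, its involution sends $t$ to $1/t$.
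\item[\rm(b)] Let $C_i$ be the rows of $C$ and $D_i$ the columns of $D$. Put
$$
R_i=-D_iC_i/u_i\quad(i=1,2), \qquad R_0=-\Lambda-R_1-R_2.
$$
Then $R_1$, $R_2$ have rank one. Locally, after a simultaneous conjugation, $\Lambda$ is constant and the $R_i$ satisfy the Schlesinger system
\begin{equation}\label{schl}
\frac{dR_0}{dt}=\frac{[R_1,R_0]}{t},\qquad \frac{dR_2}{dt}=\frac{[R_1,R_2]}{t-1}.
\end{equation}
\item[\rm(c)] The triple $(R_0,R_1,R_2)$ determines the contiguous system up to equivalence.
\end{enumerate}
\end{theorem}

Since the entries of the $R_i$ are meromorphic on $X'$, this solution of (\ref{schl}) is algebraic up to conjugation. The proof of the theorem rests on the behaviour of the system for large $s$, which we examine first.

\subsection{The formal structure at $s=\infty$}

\begin{lemma}\label{lem2}
For an admissible system there is an extension $K'/K$ of degree at most two such that ${\cal M}\otimes K'((1/s))$ has a basis $e_1,e_2$ in which $A={\rm diag}(a_1,a_2)$ and $B={\rm diag}(b_1,b_2)$, with
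\begin{equation}\label{formal}
b_i=u_is^{k_i}\bigl(1+O(1/s)\bigr),\qquad a_i=s\,d\log u_i+O(1),\qquad u_i\in K'.
\end{equation}
The function $t=u_1/u_2$ is not constant. If $K'\ne K$, the involution of $K'$ interchanges $u_1$ and $u_2$.
\end{lemma}

{\it Proof.} Fix a non-constant $z\in K$. By means of a cyclic vector we bring $A$, up to a scalar summand, to the matrix of an equation
$$
d^2y/dz^2=Q\,y,\qquad Q\in K(s).
$$
Let $\kappa$ be the degree of $Q$ in $s$.

Suppose that $\kappa\leqslant1$. Represent $\gamma$ by a loop that avoids the zeros and poles of all the non-zero coefficients of the powers of $s$ involved in $Q$, in the gauge matrix and in its inverse. On this loop $Q=O(|s|)$ for large $|s|$. Gronwall's inequality for the vector $(|s|^{1/2}y,\,dy/dz)$ gives $T_\gamma(s)=O(\exp(c|s|^{1/2}))$. A periodic entire function of such growth is constant. This contradicts admissibility, so $\kappa\geqslant2$.

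Let $K'$ be generated by a square root of the leading coefficient of $Q$. The Riccati equation $dx/dz+x^2=Q$ has exactly two solutions in $K'((s^{-1/2}))$, since the leading term must be that of $\pm\sqrt Q$ and the other terms are then found recursively. Thus there are exactly two $\nabla$-invariant lines. Let $a_1,a_2$ be the connection forms for some generators of these lines. The difference $a_1-a_2$ has degree $\kappa/2\geqslant1$ in $s$. A change of the generators adds logarithmic differentials to the $a_i$, and these are $O(1)$.

The operator $\phi$ permutes the two lines. It cannot interchange them, because this would give $(a_1-a_2)(s+1)=-(a_1-a_2)(s)+O(1)$. So $B$ is diagonal, and (\ref{comp}) becomes
$$
a_i(s+1)-a_i(s)=d\log b_i=d\log u_i+O(s^{-1/2}),
$$
where $u_i$ is the leading coefficient of $b_i$. It follows that $a_i$ has degree at most one and that its coefficient of $s$ is $d\log u_i$. Therefore $\kappa=2$ and $d\log t\ne0$. As $\kappa$ is even, the lines are defined over $K'((1/s))$, and we obtain (\ref{formal}). The functions $u_i$ do not depend on the generators, and the involution of $K'$ interchanges the lines. {\hfill $\Box$}

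\subsection{Proof of Theorem \ref{thm1}}

Let $X'$ be the Riemann surface of $K'$. The lattice of Lemma \ref{lem1} and the $K'[[1/s]]$-span of $e_1,e_2$ define a vector bundle $E\cong{\cal O}(m_1)\oplus{\cal O}(m_2)$ on the projective $s$-line over $K'$. We may multiply each $e_i$ by a power of $s$ without affecting (\ref{formal}).

Suppose that $m_1>m_2$. One of the two vectors, say $e_1$, is not in the fibre of ${\cal O}(m_1)$ at infinity. Replacing $e_2$ by $e_2/s$ gives a subsheaf of colength one which does not contain ${\cal O}(m_1)$, and is therefore isomorphic to ${\cal O}(m_1-1)\oplus{\cal O}(m_2)$. After finitely many such steps $m_1=m_2$, and a common rescaling of $e_1,e_2$ makes $E$ trivial. In the basis of global sections with the values $e_1,e_2$ at infinity, the matrix $A$ is polynomial in $s$, and
$$
A=s\,{\rm diag}(d\log u_1,d\log u_2)+A_0,\qquad B=\widehat G(s+1)\,{\rm diag}(b_1,b_2)\,\widehat G(s)^{-1},
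$$
where $\widehat G=1+O(1/s)$.

Let us show that $k_1=k_2$, using the classical construction of a recessive solution of a recurrence. Suppose that $k_1>k_2$. Then the other three entries of $B$ are $O(B_{11}/s)$. The matrix $B(s)^{-1}$ acts on the lines spanned by the vectors $(x,1)^{\top}$ by
$$
\Phi_s(x)=\frac{B_{22}x-B_{12}}{B_{11}-B_{21}x}.
$$
Remove from $X'$ the zeros and poles of all the non-zero coefficients involved. In the resulting surface take a relatively compact domain $W$ that carries its fundamental group. On $W\times\{|x|\leqslant1\}$ both $\Phi_s$ and $\partial_x\Phi_s$ are $O(1/s)$. Hence, for all large real $s$, the limit
$$
x(s)=\lim_{N\to\infty}\Phi_s\circ\Phi_{s+1}\circ\dots\circ\Phi_{s+N}(0)
$$
exists and is holomorphic in $W$. It satisfies $|x(s)|\leqslant1$ and $x(s)=\Phi_s(x(s+1))$. By (\ref{comp}), its covariant derivative
$$
\varepsilon(s)=dx-A_{12}-(A_{11}-A_{22})x+A_{21}x^2
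$$
obeys $\varepsilon(s)=\partial_x\Phi_s(x(s+1))\,\varepsilon(s+1)$. Cauchy's estimate gives $\varepsilon(s)=O(s)$ locally in $W$, so iteration of the last relation yields $\varepsilon(s)=0$. Thus the monodromy on $X'$ has an invariant line for uncountably many $s$, which contradicts admissibility.

After the twist by $(-s\,d\log u_2,\;s^{-k_2}/u_2)$ we have $A=s\Theta+A_0$ and $B(\infty)=U={\rm diag}(t,1)$. Write
$$
B-U=C\,{\cal R}\,D,\qquad {\cal R}=(s-\Lambda)^{-1},
$$
where the realization is {\it minimal} in the sense of \cite{Ka}. This means that the columns of the matrices $\Lambda^kD$ span $K'^{\,n}$, and that the matrices $C\Lambda^k$ have no common kernel. This proves (a).

We now substitute (\ref{nf}) into (\ref{comp}) and use $s{\cal R}=1+\Lambda{\cal R}$. The part which is polynomial in $s$ gives
\begin{equation}\label{off}
[A_0,U]+[\Theta,CD]=0,\quad\mbox{that is,}\quad (A_0)_{ij}=C_iD_j\,\frac{dt}{t(t-1)}\quad(i\ne j).
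\end{equation}
The part vanishing at infinity gives
\begin{equation}\label{var}
\dot C\,{\cal R}D+C{\cal R}\,d\Lambda\,{\cal R}D+C{\cal R}\,\dot D=0,
\end{equation}
where $\dot C=dC-\Theta C(\Lambda+1)-A_0C$ and $\dot D=dD+\Lambda D\Theta+DA_0$.

Two minimal realizations of the same function differ by a unique change of basis, because $K'^{\,n}$ is identified with the column space of the Hankel matrix $(C\Lambda^{k+l}D)_{k,l\geqslant0}$. The same argument applies over the dual numbers. Equation (\ref{var}) says that the variation $(\dot C,d\Lambda,\dot D)$ does not change the function $C{\cal R}D$. Hence there is a matrix $\Gamma$ of meromorphic $1$-forms such that
\begin{equation}\label{flow}
d\Lambda=[\Gamma,\Lambda],\quad dC=\Theta C(\Lambda+1)+A_0C-C\Gamma,\quad dD=\Gamma D-\Lambda D\Theta-DA_0.
\end{equation}
Conjugating by a local solution of $dG=\Gamma G$, we may assume that $\Gamma=0$. Then (\ref{off}) and (\ref{flow}) give, for $\{i,j\}=\{1,2\}$,
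$$
dR_i=[R_i,\Lambda]\,\frac{du_i}{u_i}-\frac{(A_0)_{ij}D_iC_j-(A_0)_{ji}D_jC_i}{u_i}
=[R_i,\Lambda]\,\frac{du_i}{u_i}-[R_i,R_j]\,\frac{u_j\,dt}{t(t-1)},
$$
which is (\ref{schl}). If one of $C_i$, $D_i$ were zero, $A$ would be triangular by (\ref{off}). So $R_1,R_2$ have rank one, and (b) is proved.

Finally, the $R_i$ determine $B$ up to conjugation by a diagonal matrix. For a given $B$, formula (\ref{off}) determines $A$ up to a diagonal summand, which commutes with $B$ by (\ref{comp}). The matrix $B$ is not diagonal, again by (\ref{off}), so this summand is scalar. This proves (c). {\hfill $\Box$}

\section{Classification via periods}

\subsection{Standard systems}

Let $F_t=\C\setminus\{0,t,1\}$. Choose standard generators $\gamma_0,\gamma_1,\gamma_2$ of $\pi_1(F_t)$ encircling $0,t,1$, so that $\gamma_0\gamma_1\gamma_2$ encircles all three points. We call $g=(g_0,g_1,g_2)\in{\rm GL}_n(\C)^3$ a {\it reflection triple} if it generates an irreducible group and
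$$
g_i=1-v_i\otimes\alpha_i\qquad(i=1,2)
$$
with non-zero vectors $v_i$ and covectors $\alpha_i$. We regard $g$ as a representation of $\pi_1(F_t)$.

The group $\pi_1(\C\setminus\{0,1\})$ acts on the conjugacy classes of such triples. It is generated by two Dehn twists, which correspond to the loops around $t=0$ and $t=\infty$:
\begin{itemize}
\item $\tau_1$ conjugates $\gamma_0,\gamma_1$ by $\gamma_0\gamma_1$ and fixes $\gamma_2$;
\item $\tau_2$ conjugates $\gamma_2,\gamma_0$ by $\gamma_2\gamma_0$ and fixes $\gamma_1$.
\end{itemize}
Suppose that the orbit of $g$ is finite. It defines a finite covering $t:T_g\to\C\setminus\{0,1\}$. Since $\pi_1(T_g)$ is free, $g$ extends to a local system $\N$ on the surface $\{(x,u)\mid x\in T_g,\ u\in F_{t(x)}\}$. By Schur's lemma this extension is unique up to a character of $\pi_1(T_g)$. Let $\HH_s(g)$, or $\HH_s(\N)$, be the local system on $T_g$ with the fibres
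$$
H^1\bigl(\PP,\;j_*(\N_x\otimes u^s)\bigr),\qquad j:F_{t(x)}\hookrightarrow\PP.
$$
For generic $s$ the local monodromies at $u=0,\infty$ do not have the eigenvalue $1$. The Euler characteristic formula then shows that the rank of $\HH_s(g)$ is
\begin{equation}\label{rank}
{\rm rk}(g_1-1)+{\rm rk}(g_2-1)=2.
\end{equation}
We can now state the main theorem.

\begin{theorem}\label{thm2}
\begin{enumerate}
\item[\rm(a)] For every reflection triple $g$ with a finite orbit there is an admissible system on the compactification $\overline T_g$ whose monodromy for generic $s$ is $\HH_s(g)$. We call it the standard system of $g$.
\item[\rm(b)] For every admissible system there are such a triple $g$ and a map $f:X'\to\overline T_g$, compatible with the functions $t$, such that on $X'$ the system is obtained from the pull-back of the standard one by a gauge transformation and a twist.
\end{enumerate}
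\end{theorem}

\begin{remark}
{\rm The triple in (b) is not unique. A twist of $B$ by a rational function of $s$ may change it, and may also change its size $n$.}
\end{remark}

\subsection{The monodromy of $\HH_s(g)$}

The fibre of $\HH_s(g)$ is the parabolic cohomology of $\pi_1(F_t)$ for the representation $(wg_0,g_1,g_2)$. If $1-wg_0$ and $1-wg_0g_1g_2$ are invertible, each class contains a unique cocycle of the form
$$
c(\gamma_0)=0,\qquad c(\gamma_1)=x_1v_1,\qquad c(\gamma_2)=x_2v_2.
$$
We use $(x_1,x_2)$ as coordinates. If a mapping class $\tau$ satisfies $g\circ\tau=PgP^{-1}$, it acts by $c\mapsto P^{-1}(c\circ\tau)$. Put
$$
m_1(w)=\alpha_2\bigl((1-wg_0g_1)^{-1}wg_0v_1\bigr),\qquad m_2(w)=\alpha_1\bigl((1-wg_2g_0)^{-1}v_2\bigr).
$$

\begin{lemma}\label{lem3}
Suppose that $\tau_1^k$ fixes the class of $g$. Then the lines $\{x_1=0\}$ and $\{x_2=m_1x_1\}$ are its eigenlines, with eigenvalues of the form $\kappa'$ and $\kappa w^k$, where $\kappa,\kappa'\ne0$ do not depend on $w$. The same holds for $\tau_2^k$ and the lines $\{x_2=0\}$ and $\{x_1=m_2x_2\}$. For generic $s$, the projective monodromy of $\HH_s(g)$ is Zariski dense.
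\end{lemma}

{\it Proof.} A cocycle with $x_1=0$ vanishes on $\gamma_0$ and $\gamma_1$, so it is unchanged by $\tau_1^k$. As $P$ commutes with $g_2$, the vector $v_2$ is an eigenvector of $P^{-1}$. Its eigenvalue is $\kappa'$.

The class of $c$ contains a cocycle $c'$ vanishing on $\gamma_0\gamma_1$ and $\gamma_2$ if and only if there is a vector $\eta$ with
$$
(wg_0g_1-1)\,\eta=x_1\,wg_0v_1,\qquad (g_2-1)\,\eta=x_2v_2.
$$
This is equivalent to $x_2=m_1x_1$. The cocycle $c'$ is determined by $c'(\gamma_1)\in\C v_1$, and $c'(\tau_1^k\gamma_1)=w^k(g_0g_1)^kc'(\gamma_1)$. The matrix $P^{-1}(g_0g_1)^k$ commutes with $g_1$, so it multiplies $v_1$ by a constant $\kappa$. The computation for $\tau_2$ is the same.

Suppose that $m_1\equiv0$. Since $g_1v_1$ is a non-zero multiple of $v_1$, the covector $\alpha_2$ vanishes on the span of the vectors $(g_0g_1)^jv_1$, $j\in{\mathbb Z}$. This span is a proper non-zero subspace invariant under $g_0,g_1,g_2$, which is impossible. Similarly, $m_2\not\equiv0$. Moreover, $m_1m_2\not\equiv1$ because $m_1m_2$ vanishes at $w=0$.

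For generic $s$ the four eigenlines are therefore distinct, and suitable powers of $\tau_1,\tau_2$ act as elements of infinite order in ${\rm PGL}_2(\C)$. Such a pair lies neither in a Borel subgroup nor in the normalizer of a torus. {\hfill $\Box$}

The next lemma allows us to compare systems by their monodromy.

\begin{lemma}\label{lem4}
If two admissible systems on the same surface have conjugate projective monodromy for uncountably many $s$, then they differ by a gauge transformation and a twist.
\end{lemma}

{\it Proof.} For uncountably many $s$ the adjoint systems are regular singular and have the same monodromy, so there is a meromorphic horizontal isomorphism between them. For infinitely many $s$ these isomorphisms lie in one finite-dimensional space of meromorphic matrices. On this space, horizontality is a system of linear equations with coefficients in $\C(s)$, and hence it has a non-zero solution over $\C(s)$.

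The adjoint systems are irreducible. By Schur's lemma the solution is therefore invertible, and it preserves the Lie bracket after multiplication by an element of $\C(s)$. So it is the conjugation by some $G\in{\rm GL}_2(K(s))$. After this gauge transformation the matrices $A$ differ by a scalar. The ratio of the matrices $B$ then induces a horizontal automorphism of the adjoint system, and so it is scalar too. {\hfill $\Box$}

\subsection{Proof of Theorem \ref{thm2}}

(a) Let $({\cal N},\nabla)$ be the regular singular algebraic connection with the local system $\N$, see \cite{De1}. Consider the relative de Rham cohomology $H^1$ of $\nabla_s=\nabla-s\,du/u$ over the field $\C(T_g)(s)$. Let $H$ be the subspace of the classes that are locally exact at $u=t$ and $u=1$. It carries the Gauss--Manin connection.

We have $\nabla_s\circ u^{-1}=u^{-1}\circ\nabla_{s+1}$. Hence the map $\omega(s)\mapsto u^{-1}\omega(s+1)$ induces a semilinear automorphism of $H$ commuting with this connection. For generic $s$, the comparison and regularity theorems of \cite{De1} show that $H$ specializes to a regular singular connection with the monodromy $\HH_s(g)$. So $H$ is a contiguous system of rank two. It is admissible by Lemma \ref{lem3}.

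(b) We start from the normal form (\ref{nf}). The numbers $\lambda_i={\rm tr}\,R_i$ are constant by (\ref{schl}), and $B_{ii}=u_i(1-\lambda_i/s+O(s^{-2}))$. The twist by $(0,\,1-\alpha/s)$ preserves the normal form and adds $\alpha$ to both $\lambda_i$. Thus we may assume that $\lambda_i\notin{\mathbb Z}$ and ${\rm Re}\,\lambda_i>0$.

Let $X^0\subset X'$ be the complement of a finite set, chosen so that on $X^0$ all our matrices are holomorphic, $R_1,R_2\ne0$ and $t\ne0,1,\infty$. By Theorem \ref{thm1}, the system
\begin{equation}\label{total}
d\zeta=\bigl(\Gamma+R_0\,d\log u+R_1\,d\log(u-t)+R_2\,d\log(u-1)\bigr)\zeta
\end{equation}
is completely integrable on $\{(x,u)\mid x\in X^0,\ u\in F_{t(x)}\}$. Let $\N$ be its local system of solutions. The monodromy of $\N$ around $u=u_i$ is a diagonalizable pseudo-reflection with the eigenvalue $e^{2\pi{\bf i}\lambda_i}\ne1$.

For a solution $\zeta$ put $y=(u-U)^{-1}C\zeta$, and let $d_x$ denote the differential along $X^0$. Then (\ref{total}) reads
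$$
u\partial_u\zeta=-\Lambda\zeta-Dy,\qquad d_x\zeta=\Gamma\zeta+D\Theta y.
$$
Differentiating the relation $(u-U)y=C\zeta$ and using (\ref{flow}), we get
\begin{eqnarray*}
(u-U)\,d_xy&=&\Theta uy+\Theta C\Lambda\zeta+A_0(u-U)y+CD\Theta y,\\
(u-U)\,u\partial_uy&=&-uy-C\Lambda\zeta-CDy.
\end{eqnarray*}
Together with (\ref{off}), this gives $d_xy=(-\Theta\,u\partial_u+A_0)\,y$. Integration by parts now shows that for every twisted cycle $\gamma\in H_1(F_t,\N_x\otimes u^s)$ the period
\begin{equation}\label{per}
Y(s)=\int_\gamma u^{s-1}y(u)\,du
\end{equation}
satisfies $dY=A(s)Y$.

A solution $\zeta$ that is single-valued near $u_i$ is holomorphic there and has $C_i\zeta(u_i)=0$, so $y$ is holomorphic as well. Hence (\ref{per}) vanishes on the small loops around $u_1$ and $u_2$. For generic $s$, Poincar\'e duality identifies the quotient of $H_1$ by these loops with the fibre of $\HH_s(\N)$. We obtain a morphism from $\HH_s(\N)$ to the local system of solutions of $dY=A(s)Y$. Both local systems have rank two.

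This morphism is not zero. Indeed, take a point $x$ with $t(x)\notin[1,\infty)$, and the solution $\zeta=(u-1)^{\lambda_2}(D_2+O(u-1))$. For ${\rm Re}\,s\ll0$ the integral (\ref{per}) along the ray $[1,\infty)$ converges. For generic such $s$ it equals the integral over a closed twisted cycle, the usual regularization of the ray. As $s\to-\infty$, its second component is asymptotic to
$$
-\lambda_2\,|s|^{-\lambda_2}\int_0^\infty r^{\lambda_2-1}e^{-r}\,dr\ne0.
$$
The target of the morphism is irreducible, so the morphism is an isomorphism for generic $s$ with ${\rm Re}\,s\ll0$.

It remains to replace $\N$ by an irreducible local system. For generic $s$ the functor $\HH_s$ is exact on the subquotients of $\N$, because their monodromies at $u_1,u_2$ are diagonalizable. On a subquotient its rank is given by the left-hand side of (\ref{rank}). Since $\HH_s(\N)$ is irreducible, a single composition factor $\N_0$ of $\N$ is ramified at both $u_1$ and $u_2$, and $\HH_s(\N)\cong\HH_s(\N_0)$.

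By Clifford's theorem, the restriction of $\N_0$ to a fibre $F_t$ is a direct sum of irreducible representations that are conjugate under the fundamental group of the total space. Then all of them are ramified at $u_1$, so there is only one summand. It is a reflection triple $g$.

The image of $\pi_1(X^0)$ has finite index in $\pi_1(\C\setminus\{0,1\})$ and fixes the class of $g$. Hence the orbit of $g$ is finite, and $t$ lifts to a map $f:X^0\to T_g$, which extends to $X'\to\overline T_g$. By Schur's lemma, $\HH_s(\N_0)$ differs from $f^*\HH_s(g)$ by a character. Lemma \ref{lem4} finishes the proof. {\hfill $\Box$}

\begin{corollary}\label{cor1}
Every admissible system is equivalent to a system on one of countably many curves defined over $\overline{\mathbb Q}$. On the covering $X'$, its projective local monodromy is trivial wherever $t\ne0,1,\infty$, and has eigenvalue ratio independent of $s$ wherever $t=1$. At a zero or pole of $t$ of order $k$, the ratio of the eigenvalues is ${\rm const}\cdot w^{\pm k}$.
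\end{corollary}

{\it Proof.} The map $t:\overline T_g\to\PP$ is branched over three points at most, so $\overline T_g$ is defined over $\overline{\mathbb Q}$. The loops around $t=0,\infty$ are covered by Lemma \ref{lem3}. The Dehn twist corresponding to $t=1$ conjugates $\gamma_1,\gamma_2$ by $\gamma_1\gamma_2$ and fixes $\gamma_0$. Its powers act on $(x_1,x_2)$ by matrices not involving $w$. {\hfill $\Box$}

\section{Application to Painlev\'e VI and discrete Garnier systems}

\subsection{Triples of size one and two}

\begin{example}\label{ex1}
{\rm Let $n=1$ in Theorem \ref{thm1}. Then $\Lambda=\mu$ and $R_i=\lambda_i$ are constants. Normalizing $C=(1,1)^{\top}$ and $\Gamma=0$, we find from (\ref{off}) and (\ref{flow}) that
$$
A=\left(\begin{array}{cc}\frac{s-\mu-1}t+\frac{\lambda_2}{t(t-1)}&-\frac{\lambda_2}{t(t-1)}\\[4pt]
-\frac{\lambda_1}{t-1}&\frac{\lambda_1}{t-1}\end{array}\right)dt,\qquad
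B=\left(\begin{array}{cc}t&0\\0&1\end{array}\right)-\frac1{s-\mu}\left(\begin{array}{cc}\lambda_1t&\lambda_2\\ \lambda_1t&\lambda_2\end{array}\right).
$$
This is the hypergeometric system, and the periods (\ref{per}) are Euler's integrals
$$
Y_i=\int_\gamma u^{s-\mu-\lambda_1-\lambda_2-1}(u-t)^{\lambda_1}(u-1)^{\lambda_2}\,\frac{du}{u-u_i}.
$$}
\end{example}

For $n=2$, the system (\ref{schl}) is the matrix form of the sixth Painlev\'e equation. Any irreducible triple of $(2\times2)$-matrices with non-scalar $g_1,g_2$ becomes a reflection triple after multiplying $g_1,g_2$ by scalars, and this does not change the length of its orbit. By \cite{LT}, the finite orbits of ${\rm SL}_2$-characters of the four-punctured sphere are, up to the symmetries of Painlev\'e VI, the following:
\begin{itemize}
\item four continuous families, with one, two, three and four points;
\item the infinite series of Cayley orbits, which correspond to Picard's solutions;
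\item $45$ exceptional orbits.
\end{itemize}
By Theorem \ref{thm2}, each irreducible orbit of these types with non-scalar $g_1,g_2$ gives an admissible system, and there are no other standard systems with $n=2$.

\subsection{Elementary contiguous relations}

Let $X=\PP$. We call a contiguous relation {\it elementary} if the difference of the exponents is $\pm s+{\rm const}$ at two singular points, and does not depend on $s$ at the others. In this case $B$ is an elementary Schlesinger transformation. The difference equations describing the iteration of such a transformation are the discrete Garnier systems, the case of four poles being a difference Painlev\'e equation, see \cite{DST}. A system with an elementary relation is a solution of them that is rational in the discrete time $s$.

\begin{theorem}\label{thm3}
An admissible system on $\PP$ with an elementary contiguous relation is equivalent to a hypergeometric system with parameters linear in $s$. Its projective local monodromy is non-trivial at no more than six points.
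\end{theorem}

{\it Proof.} By Corollary \ref{cor1}, the zeros and poles of $t$ are the points of $X'$ above the two distinguished points. A ramification point of $X'\to X$ is fixed by the involution, so $t=\pm1$ there. Hence the zeros and poles of $t$ are simple, and $t$ has degree at most two on $X'$. The function $t+1/t$ has degree two on $X$.

It follows that the covering $\overline T_g\to\PP$ is unramified over $0$ and $\infty$. As it can be branched only over $1$, it has degree one. So $\HH_s(g)$ is an irreducible local system of rank two on $\C\setminus\{0,1\}$, whose exponents are linear in $s$. By Riemann's theorem it is projectively hypergeometric, and Lemma \ref{lem4} gives the equivalence.

A point of $X$ with non-trivial projective local monodromy either is a branch point of $X'\to X$ or lies below a point where $t\in\{0,1,\infty\}$. At such a point $t+1/t\in\{2,-2,\infty\}$, which leaves at most six points. {\hfill $\Box$}

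\section{Application to abelian integrals}

If $g$ generates a finite group, its orbit is finite. For rational $s$ the integrals (\ref{per}) are then periods of a family of algebraic curves. In this section we describe the resulting systems and show that their complexity is unbounded.

\subsection{Finite groups: a sphere with four punctures and a torus with two}

\begin{theorem}\label{thm4}
Let a reflection triple $g$ generate a group $G$ that is finite modulo scalars. Up to a substitution $s\mapsto ms+c$ with $m$ a positive integer, and on a finite covering of $T_g$, the local system $\HH_s(g)$ is projectively isomorphic to a pull-back of one of the following:
\begin{enumerate}
\item[\rm(a)] the monodromy of the hypergeometric equation, with parameters linear in $s$;
\item[\rm(b)] the local system $H^1(E\setminus\{O,P\},{\mathbb L}\otimes u^s)$ on a modular curve, where $E$ is an elliptic curve, ${\rm div}\,u=N(P)-N(O)$, and $\mathbb L$ has rank one and finite order;
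\item[\rm(c)] $\HH_s(g')$, where $g'$ belongs to a finite set of triples of size at most eight.
\end{enumerate}
\end{theorem}

{\it Proof.} The case $n=1$ is Example \ref{ex1}, so let $n\geqslant2$. Multiplying $g_0$ by a scalar amounts to a shift of $s$. The pseudo-reflections $g_1,g_2$ have finite order, so after normalizing $\det g_0=1$ the group $G$ is finite.

Suppose that $G$ permutes transitively $m\geqslant2$ direct summands of dimension at least two. A pseudo-reflection cannot move such a summand, so $g_0$ permutes them cyclically. Then $\N_x$ is the direct image, under $u=v^m$, of a reflection triple of smaller size with a finite group. Passing to this triple replaces $s$ by $ms$, and we conclude by induction on $n$.

Suppose that $G$ is monomial. Then $\N_x=u_*{\mathbb L}$, where $u:S\to\PP$ is a covering and $\mathbb L$ has rank one. Remove from $S$ the zeros and poles of $u$ and the points where $\mathbb L$ is ramified. For the resulting surface $S^0$, the fibre of $\HH_s(g)$ is $H^1(S^0,{\mathbb L}\otimes u^s)$, so $\chi(S^0)=-2$. There are at least two punctures. Hence $S^0$ is either a sphere with four punctures, which gives (a), or a torus with two, which gives (b).

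It remains to consider a primitive group $G$. Let $W$ be the normal subgroup generated by all its pseudo-reflections. By Clifford's theorem $W$ acts isotypically, and since it contains pseudo-reflections, it is irreducible. According to \cite{ST}, $W$ is the symmetric group $S_{n+1}$, an imprimitive group $G(m,p,n)$, or one of $34$ exceptional groups, of rank at most eight.

In the first case the normalizer of $W$ is $\C^*\cdot W$. After a shift of $s$ we get $\N_x=u_*\C/\C$ for a covering $u$ of degree $n+1$. The constant local system contributes nothing to $\HH_s$, so the previous argument applies.

The group $G(m,p,n)$ has a unique system of imprimitivity, with finitely many exceptions of rank at most four \cite[Ch.~2]{LeT}. Since $G$ is primitive and normalizes $W$, only these exceptions can occur. Thus, apart from $S_{n+1}$, there are finitely many possibilities for $W$. The normalizer of each is finite modulo scalars, and we are in case (c). {\hfill $\Box$}

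\subsection{Systems with arbitrarily many essential singular points}

Let $N$ be an odd prime. Consider the triple
\begin{equation}\label{SN}
g_0=(1\,2\,\dots\,N),\qquad g_1=g_2=(1\,2),
\end{equation}
acting on the vectors of $\C^N$ with zero sum of coordinates. It generates $S_N$, so it is a reflection triple with a finite orbit. The corresponding coverings have genus one. The solutions of its standard system are thus the integrals $\int u^s\,dz$ on elliptic curves with a point of order $N$, which were studied in \cite{MW} and \cite{GP}.

\begin{theorem}\label{thm5}
Let $g$ be the triple $(\ref{SN})$, and let $e^{2\pi{\bf i}s}$ be transcendental. Consider non-constant maps $\overline T_g\leftarrow X_1\stackrel{\varphi}{\rightarrow}X_2$ of compact Riemann surfaces. Suppose that, outside a finite set, the pull-back of $\HH_s(g)$ to $X_1$ is projectively isomorphic to the pull-back of a local system from a punctured $X_2$. Then the latter has local monodromy of infinite projective order at no fewer than $(N-1)/2$ points.
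\end{theorem}

In particular, for $N\geqslant11$ the standard system of (\ref{SN}) is not equivalent to a hypergeometric one. More generally, no finite collection of equations, with any number of free parameters, produces all admissible systems by pull-backs.

{\it Proof.} Let $\mu_k$ be the group of $k$-th roots of unity. We write $\rho_w$ for the projective monodromy in the coordinates $(x_1,x_2)$. The intertwiners $P$ may be chosen with rational entries. Hence $\rho_w$ is given by matrices over ${\mathbb Q}(w)$ that are regular and invertible for $w\notin\mu_N\cup\{0\}$.

We first find the values of $w$ for which the local monodromy at a pole of $t$ is not diagonalizable. The permutation $g_0g_1$ fixes $2$ and permutes the other indices cyclically. Therefore the powers of $\tau_1$ take $g$ to all the triples $(g_0,(1\,2),(2\,q))$, $q\ne2$. For such a triple, $\pi=(2\,q)\,g_0$ has two cycles, which separate $2$ from $q$. They also separate $2$ from $1$, since $(1\,2)\,\pi$ is an $N$-cycle. Let $c$ be the length of the cycle containing $2$. It takes all the values $1,\dots,N-1$ as $q$ varies. With $v_2=e_2-e_q$ and $\alpha_1=e_1^*-e_2^*$, we get
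$$
m_2(w)=-\frac1{1-w^c}-\frac{w^j}{1-w^{N-c}}
$$
for some $j\geqslant0$. As $c$ and $N-c$ are coprime, the poles of $m_2$ other than $1$ are simple and form the non-empty set
$$
Z_c=(\mu_c\cup\mu_{N-c})\setminus\{1\}.
$$
By Lemma \ref{lem3}, the local monodromy at the corresponding pole of $t$ is
$$
\left(\begin{array}{cc}\kappa'&(\kappa w^k-\kappa')\,m_2(w)\\0&\kappa w^k\end{array}\right).
$$
This matrix is regular on $Z_c$, so $\kappa w^k-\kappa'$ has a simple zero at each point of $Z_c$. Hence the matrix is projectively a non-trivial unipotent for $w\in Z_c$, and is diagonalizable for all other $w\notin\mu_N\cup\{0\}$. There are $(N-1)/2$ different sets $Z_c$.

Take points $x,x'\in X_1$ above poles of $t$, with the sets $Z_c$ and $Z_{c'}$. For the given $s$ the local monodromies at $x,x'$ have infinite order, and so do those at $\varphi(x),\varphi(x')$. It suffices to prove that $\varphi(x)=\varphi(x')$ implies $Z_c=Z_{c'}$.

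Remove finite sets so that $\varphi$ becomes an unramified covering, with the fundamental groups $\Pi_1\subset\Pi_2$. Let $\Delta\subset\Pi_1$ be a subgroup of finite index that is normal in $\Pi_2$. If $\varphi(x)=\varphi(x')$, the loops around $x$ and $x'$ satisfy
$$
h\,\gamma_x^a\,h^{-1}=\gamma_{x'}^b,\qquad \gamma_x^a\in\Delta,
$$
for some $h\in\Pi_2$ and positive integers $a,b$. At the given transcendental value of $w$, the representation $\rho_w$ extends to $\Pi_2$. So the representations $\delta\mapsto{\rm Ad}\,\rho_w(\delta)$ and $\delta\mapsto{\rm Ad}\,\rho_w(h\delta h^{-1})$ of $\Delta$ have the same character. The values of these characters belong to ${\mathbb Q}(w)$, and hence they agree for all $w\notin\mu_N\cup\{0\}$.

Now let $w_0\in Z_c$. It is a root of unity, so on a finite covering the local system is, up to a character, a direct summand of the first cohomology of a family of smooth projective curves. By Deligne's theorem \cite[\S4.2]{De2}, $\rho_{w_0}$ is semisimple. Its image contains a non-trivial unipotent, and so $\rho_{w_0}(\Delta)$ is Zariski dense in ${\rm PGL}_2(\C)$. The first of the two representations of $\Delta$ is then irreducible at $w_0$, and therefore it is isomorphic to the second.

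Consequently $\rho_{w_0}(\gamma_{x'}^b)$ is a non-trivial unipotent, and $w_0\in Z_{c'}$. By symmetry, $Z_c=Z_{c'}$. {\hfill $\Box$}

In conclusion, let us note that Theorem \ref{thm2} can be read in both directions. Every new finite orbit of a reflection triple, that is, every new algebraic solution of (\ref{schl}) with irreducible monodromy, yields a second order equation with a contiguous relation. Conversely, a complete explicit list of such equations requires exactly the orbits we have not enumerated, those with $n\geqslant3$ and a group that is infinite modulo scalars.

\end{document}
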